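\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact group velocity limits on the conditional preparation of pure single photons by parametric downconversion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how pure a heralded single photon can be when the pump group velocity does not lie between those of the signal and idler. Let $q$ be the ratio of the smaller to the larger pump--photon walkoff. We prove that no pump pulse, poling pattern or parametric gain gives a fidelity above $1-q$ with any pure wavepacket, and that at low gain the purity is at most $(1-q)/(1+q)$. Both constants are the best possible. We extend the limits to sequences of crystals and birefringent spacers, and show that matching the average group velocities of such a sequence need not overcome them.
\end{abstract}

\maketitle

\section{Introduction}

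Photonic quantum information processing relies on interference between single photons from independent sources \cite{knill01}. A photon heralded from parametric downconversion (PDC) interferes perfectly only if it is uncorrelated with its trigger. Filters remove the correlations at the expense of efficiency \cite{meyerscott17}, so it is preferable to avoid them at the source. Grice \textit{et al.} \cite{grice01} and U'Ren \textit{et al.} \cite{uren05} showed how to do this when the pump spectrum and the phasematching function are modelled as Gaussians. The walkoffs $\tau_s$ and $\tau_i$ of the two photons from the pump must have opposite signs, or one of them must vanish. For other wavelengths, U'Ren \textit{et al.} proposed sequences of crystals and birefringent spacers that meet this condition on average \cite{uren05,uren06}. Group velocity matching has since been demonstrated \cite{mosley08} and remains a central design constraint \cite{sun26}.

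Pulse shaping and domain engineering \cite{branczyk11,dosseva16} now give access to almost arbitrary pump and phasematching functions, and one may ask whether this freedom can replace group velocity matching. The two closest results leave the question open. Quesada and Bra\'nczyk proved that only Gaussians give an exactly factorable state \cite{quesada18}, but this does not say how near other shapes can come. Gatti and Brambilla found that for $\tau_s\tau_i>0$ the smallest Schmidt number within the Gaussian approximation is $(1+q)/(1-q)$ \cite{gatti17}, where
\begin{equation}
q=\min\{\tau_s/\tau_i,\ \tau_i/\tau_s\}.
\end{equation}
Both works are restricted to low gain. At higher gain, time ordering changes the Schmidt modes and their weights \cite{christ13,quesada15,quesada20}, and to our knowledge no limit valid for all designs is known.

In this paper we answer the question. For $0<q<1$, the largest fidelity $F$ of the heralded photon with a pure wavepacket satisfies
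\begin{equation}
\sup F=1-q, \label{E:mainF}
\end{equation}
where the supremum runs over all pump pulses, all nonlinearity profiles and all gains, with time ordering included exactly. At low gain the purity $P$ satisfies
\begin{equation}
\sup P=\frac{1-q}{1+q}=\frac{|\tau_s-\tau_i|}{|\tau_s|+|\tau_i|}. \label{E:mainP}
\end{equation}
We find all the optimal designs for Eq.~\ref{E:mainP}, and bound the effects of finite gain and higher order dispersion on it. Finally we treat crystal sequences. Among spacers that do not reverse the signal--idler walkoff, we identify exactly those that can raise the unfiltered fidelity above $1-q$.

\section{Conditional state preparation at arbitrary gain}\label{sec:cond}

We consider copropagating fields, each in one spatial mode, with a classical undepleted pump and no signal or idler loss. Dispersion is kept to first order, except in Sec.~\ref{sec:disp}. The source occupies $0\le z\le L$ and consists of finitely many layers, each a nonlinear crystal or a linear spacer. In each layer let $\kappa_\mu=k_\mu'-k_p'$ (with $\mu=s,i$) be the inverse group velocity relative to the pump. For a single crystal $\tau_\mu=\kappa_\mu L$.

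With the time $t$ measured in the frame of the pump, the signal and idler operators obey \cite{christ13,quesada20}
\begin{align}
(\partial_z+\kappa_s\partial_t)\,\hat a&=\Lambda\,\hat b^\dag,\nonumber\\
(\partial_z+\kappa_i\partial_t)\,\hat b^\dag&=\Lambda^*\hat a, \label{E:motion}\\
\Lambda(z,t)&=g(z)\,\beta(t)\,e^{i\theta(z,t)}.\nonumber
\end{align}
Here $\beta$ is the pump envelope, with $\int|\beta|^2dt=1$. The profile $g$ contains the pump amplitude, the poling and the phase mismatch at the central frequencies, and vanishes in the spacers. Both are bounded complex functions and are otherwise arbitrary. The real phase $\theta$ is zero in the usual model. Leaving it arbitrary covers self-phase modulation of the pump. It also covers cross-phase modulation, which is transferred to $\theta$ by rephasing each field along its trajectory.

We are interested in crystals with $\kappa_s\kappa_i>0$ and $\kappa_s\neq\kappa_i$. Reversing $t$ and exchanging the photon labels leave the Schmidt weights unchanged, so we may take
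\begin{equation}
0<\kappa_s<\kappa_i,\qquad q=\kappa_s/\kappa_i. \label{E:order}
\end{equation}
In a sequence we assume that Eq.~\ref{E:order} holds in every crystal, and that $\kappa_i\ge\kappa_s$ in every spacer.

Let $\Delta_\mu(z)=\int_0^z\kappa_\mu\,dz'$, and label the signal and idler trajectories by
\begin{equation}
x=t-\Delta_s(z),\qquad y=\Delta_i(z)-t. \label{E:xy}
\end{equation}
The sum $x+y=\Delta_i-\Delta_s$ never decreases with $z$, and increases strictly in the crystals. Hence $(x,y)$ are coordinates on the crystals, with $dx\,dy=(\kappa_i-\kappa_s)\,dz\,dt$, and Eq.~\ref{E:motion} becomes
\begin{equation}
\partial_y\hat a=f\,\hat b^\dag,\qquad \partial_x\hat b^\dag=f^*\hat a. \label{E:dirac}
\end{equation}
The function $f(x,y)$ equals $\Lambda/(\kappa_i-\kappa_s)$ at points belonging to a crystal and is zero elsewhere. It is the first order joint temporal amplitude, and its squared norm
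\begin{equation}
M=\iint|f|^2dx\,dy=\int_0^L\frac{|g|^2}{\kappa_i-\kappa_s}\,dz \label{E:M}
\end{equation}
is the first order pair probability. We do not assume that $M$ is small.

The output is a product of two-mode squeezed states \cite{christ13,quesada20},
\begin{equation}
|\Psi\rangle=\prod_n\frac{\exp(\tanh r_n\,\hat A_n^\dag\hat B_n^\dag)}{\cosh r_n}\,|0\rangle ,
\end{equation}
with $r_0\ge r_1\ge\dots$. The numbers $\cosh r_n$ are the singular values of the map $U$ that takes a classical input signal to the output signal when no idler is injected. Detecting exactly one idler photon, without resolving its mode, prepares a single photon state $\hat\rho_s$ with eigenvalues
\begin{equation}
\lambda_n=\frac{\tanh^2r_n}{\sum_j\tanh^2r_j}.
\end{equation}
For $M\to0$ these become the Schmidt weights of $f$ \cite{law00}, that is, the eigenvalues of $ff^\dag/M$. Our figures of merit are
\begin{equation}
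F=\lambda_0,\qquad P=\sum_n\lambda_n^2 .
\end{equation}
The fidelity $F$ also bounds the Hong-Ou-Mandel visibility $\mathrm{Tr}(\hat\rho_s\hat\sigma)$ with any other single photon $\hat\sigma$. An inefficient or threshold trigger detector mixes $\hat\rho_s$ with other photon numbers, and so cannot give a fidelity above $F$.

We will need one exact property of the $r_n$. With $m_n=\ln\cosh^2r_n$,
\begin{equation}
\sum_n m_n=M. \label{E:sumrule}
\end{equation}
Equation~\ref{E:dirac} is the nonstationary Dirac system of soliton theory \cite{kulish87}, and identities of this type are known in that theory as trace formulas \cite{faddeev87}. We use it only as a tool, and include a derivation.

For classical fields $a$ and $b$ (the latter standing for $\hat b^\dag$) with no input idler,
\begin{equation}
b(x,y)=\int_{-\infty}^xf^*(x',y)\,a(x',y)\,dx'. \label{E:b}
\end{equation}
Thus $a(\cdot,y)=U(y)\,a_{\rm in}$, where $dU/dy=H_yU$, $U(-\infty)=1$, and $H_y$ has the kernel $f(x,y)f^*(x',y)$ for $x'<x$ and zero otherwise. Write $f_y=f(\cdot,y)$. Since $\|H_y\|\le\|f_y\|^2$ is integrable in $y$, the operator $U(y)$ exists and is invertible. Moreover $H_y+H_y^\dag=|f_y\rangle\langle f_y|$, so
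\begin{equation}
\frac{d}{dy}\,U^\dag U=U^\dag|f_y\rangle\langle f_y|U .
\end{equation}
It follows that $U^\dag U-1$ has finite trace and that
\begin{equation}
\frac{d}{dy}\ln\det U^\dag U=\langle f_y|U(U^\dag U)^{-1}U^\dag|f_y\rangle=\|f_y\|^2 .
\end{equation}
Integration over $y$ gives Eq.~\ref{E:sumrule}.

\section{Single crystals without group velocity matching}

The sum rule fixes the total of the $m_n$ through the walkoff between signal and idler. We now show that the largest of them is limited by a different quantity, the walkoff between idler and pump. We then turn to the purity.

\subsection{Limit on the fidelity at any gain}\label{sec:fid}

Inject a classical signal of unit norm and no idler, and let $n(z)=\int|a(z,t)|^2dt$. Equation~\ref{E:motion} conserves $\int(|a|^2-|b|^2)\,dt$, so that $\int|b|^2dt=n(z)-1$. On the idler trajectory labelled by $y$,
\begin{equation}
b=\int_0^z\Lambda^*(z',t')\,a(z',t')\,dz',\qquad t'=\Delta_i(z')-y .
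\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
|b|^2\le\int_0^z\kappa_i|\beta(t')|^2dz'\int_0^z\frac{|g|^2}{\kappa_i}\,|a(z',t')|^2dz' . \label{E:CS1}
\end{equation}
Because $dt'=\kappa_i\,dz'$, the idler passes each part of the pump pulse at most once, and the first integral is at most one. Integrating Eq.~\ref{E:CS1} over $y$, we obtain
\begin{equation}
n(z)\le1+\int_0^z\frac{|g|^2}{\kappa_i}\,n(z')\,dz' .
\end{equation}
By Gronwall's inequality, $\ln n(L)\le\int_0^L|g|^2dz/\kappa_i$. The largest value of $n(L)$ over all inputs is $\cosh^2r_0$, and therefore
\begin{equation}
m_0\le\int_0^L\frac{|g|^2}{\kappa_i}\,dz=(1-q)M. \label{E:gain}
\end{equation}

Now $\tanh^2r_n=1-e^{-m_n}$, and $(1-e^{-m})/m$ decreases with $m$. Hence $\tanh^2r_n\ge(m_n/m_0)\tanh^2r_0$. Summing over $n$ with Eq.~\ref{E:sumrule} gives
\begin{equation}
F\le\frac{m_0}{M}\le1-q. \label{E:F}
\end{equation}
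This holds for every $g$, $\beta$ and $\theta$. Section~\ref{sec:opt} shows that the constant cannot be lowered. Strong pumping may concentrate the \textit{mean photon number} in the leading mode, but it cannot lift the heralded single photon above this limit.

Equation~\ref{E:F} also fixes the least price of filtering. Suppose that filters on either arm, including coherent mode-selective ones, retain a fraction $R$ of the single pair events and leave these with fidelity $F'$. A trigger filter replaces $\hat\rho_s$ by a smaller positive operator, and a signal filter acts as a contraction. Neither can increase the largest eigenvalue, so
\begin{equation}
RF'\le1-q. \label{E:filter}
\end{equation}
A pure photon thus costs at least a fraction $q$ of the pairs.

Similarly, the probability per pulse that the unfiltered signal contains exactly one photon, in a given wavepacket, is at most $p_1=(1-e^{-m_0})e^{-M}$. Using $M\ge m_0/(1-q)$ and maximizing over $m_0$,
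\begin{equation}
p_1\le(1-q)\,(2-q)^{-(2-q)/(1-q)}.
\end{equation}
For $q\to0$ this is the limit of $1/4$ found by Christ and Silberhorn \cite{christ12}, and for $q=1/2$ it is $4/27$. We do not claim that it is attained.

\subsection{Limit on the purity}\label{sec:pur}

In a single crystal, Eq.~\ref{E:xy} gives $x+y=(\kappa_i-\kappa_s)z$ and $x+qy=(1-q)t$. We can therefore write
\begin{equation}
|f(x,y)|^2=M(1-q)\,w_1(x+y)\,w_2(x+qy), \label{E:w}
\end{equation}
where $w_1$ and $w_2$ are probability densities, obtained by rescaling $|g|^2$ and $|\beta|^2$. At low gain, for any integer $k\ge2$,
\begin{equation}
\sum_n\lambda_n^k=\frac{1}{M^k}\int\prod_{j=1}^kf(x_j,y_j)f^*(x_{j+1},y_j)\,dx_j\,dy_j , \label{E:loop}
\end{equation}
with $x_{k+1}=x_1$. We divide the $4k$ factors $w_1$ and $w_2$ into two groups, in each of which they alternate around the loop:
\begin{align}
W&=\prod_jw_1(x_j+y_j)\,w_2(x_{j+1}+qy_j),\nonumber\\
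W'&=\prod_jw_2(x_j+qy_j)\,w_1(x_{j+1}+y_j). \label{E:W}
\end{align}
Taking the modulus of the integrand and applying the Cauchy-Schwarz inequality,
\begin{align}
\sum_n\lambda_n^k&\le(1-q)^k\int\sqrt{WW'}\nonumber\\
&\le(1-q)^k\Big(\int W\int W'\Big)^{1/2}. \label{E:CS2}
\end{align}

To evaluate $\int W$, use its $2k$ arguments $\xi_j=x_j+y_j$ and $\eta_j=x_{j+1}+qy_j$ as variables. Since $\eta_j=x_{j+1}-qx_j+q\xi_j$, the Jacobian is $|\det(S-q)|=1-q^k$, where $S$ is the cyclic shift of $k$ indices. Hence $\int W=1/(1-q^k)$, whatever the shapes of $w_1$ and $w_2$. Reversing the loop turns $W'$ into $W$, and so
\begin{equation}
\sum_n\lambda_n^k\le\frac{(1-q)^k}{1-q^k},\qquad k=2,3,\dots \label{E:moments}
\end{equation}
For $k=2$ this reads
\begin{equation}
P\le P_*\equiv\frac{1-q}{1+q}. \label{E:P}
\end{equation}
The Gaussian value of Ref.~\cite{gatti17} is thus a limit on all designs. Since the purity is convex in $\hat\rho_s$, it also holds for a fluctuating pump.

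Splittings like Eq.~\ref{E:CS2} are familiar for geometric means of positive kernels \cite{peperko16}, and the result is an inequality of Brascamp-Lieb type \cite{brascamp76}. After rescaling, $f$ (for $\theta=0$) is the wavefunction produced by a two-mode squeezer from a product state, the counterpart of the beam splitter picture of Ref.~\cite{quesada18}. When one of its two factors is Gaussian, Eq.~\ref{E:moments} therefore also follows from the majorization theorem of Ref.~\cite{mari14}. Related inequalities for two arbitrary inputs were conjectured in Ref.~\cite{depalma18}.

\subsection{Optimal pump and nonlinearity profiles}\label{sec:opt}

We now set $\theta=0$ and allow $g$ to be any square integrable function on the whole line. We show that equality holds in Eq.~\ref{E:P} if and only if
\begin{align}
g(z)&\propto\exp(-cz^2+c'z),\nonumber\\
\beta(t)&\propto\exp\Big(-\frac{c^*t^2}{\kappa_s\kappa_i}+c''t\Big), \label{E:optimal}
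\end{align}
for complex constants $c$, $c'$, $c''$ with $\mathrm{Re}\,c>0$.

Equality in Eq.~\ref{E:CS2} for $k=2$ requires $W=W'$ almost everywhere. Regard $(1-q^2)W$ as a probability density. From the form of $W$, the variables $\xi_1,\xi_2,\eta_1,\eta_2$ are independent, with densities $w_1,w_1,w_2,w_2$. From the form of $W'$, the two variables
\begin{align}
x_1+qy_1&=\frac{\eta_2+q\eta_1+q\xi_1-q\xi_2}{1+q},\nonumber\\
x_2+qy_2&=\frac{\eta_1+q\eta_2+q\xi_2-q\xi_1}{1+q}
\end{align}
are independent of each other. The Darmois-Skitovich theorem states that if two linear combinations of independent random variables are independent, then every variable that appears in both is Gaussian \cite{kagan73}. Hence $w_1$ and $w_2$ are Gaussian. The covariance of the two combinations must vanish, which gives $\mathrm{Var}\,\eta=q\,\mathrm{Var}\,\xi$. In terms of the intensities $|\beta|^2$ and $|g|^2$, this is
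\begin{equation}
\mathrm{Var}\,t=\kappa_s\kappa_i\,\mathrm{Var}\,z. \label{E:width}
\end{equation}

Equality also requires the integrand of Eq.~\ref{E:loop} to be positive. Write the phase of $f$ as $\vartheta_1(\xi)+\vartheta_2(\eta)$, with $\xi=x+y$ and $\eta=x+qy$. Let $\delta_u$ denote a finite difference with step $u$. Putting $x_2=x_1+u$ and $y_2=y_1+v$, we need
\begin{equation}
\delta_u\delta_v\vartheta_1(\xi)+\delta_u\delta_{qv}\vartheta_2(\eta)=0\pmod{2\pi}. \label{E:phase}
\end{equation}
As $\xi$ and $\eta$ vary independently, neither term can depend on its argument. Then $e^{i\delta_u\vartheta_1}$ is an eigenfunction of all translations, and hence a plane wave. Its wavenumber is additive and continuous in $u$, and so equals $2c_1u$ for some real $c_1$. It follows that $e^{i(\vartheta_1-c_1\xi^2)}$ is also an eigenfunction of all translations. Thus $\vartheta_1$ is quadratic, with leading coefficient $c_1$, and likewise $\vartheta_2$ is quadratic, with leading coefficient $c_2$. Equation~\ref{E:phase} reduces to $c_1+qc_2=0$. Together with Eq.~\ref{E:width}, this is Eq.~\ref{E:optimal}.

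Conversely, suppose that Eq.~\ref{E:optimal} holds. The terms in $xy$ then cancel both in the phase of $f$ and in $\ln[w_1(x+y)/w_2(x+qy)]$. The integrand of Eq.~\ref{E:loop} is positive and $W=W'$, so Eq.~\ref{E:moments} is an equality for every $k$. These moments determine the weights,
\begin{equation}
\lambda_n=(1-q)\,q^n ,
\end{equation}
and in particular $F=1-q$ and $P=P_*$.

In a crystal of finite length, we center the Gaussian profile and take $L^2\,\mathrm{Re}\,c$ large. Truncation then changes the normalized $f$, and hence $F$ and $P$, by an arbitrarily small amount. This completes the proof of Eqs.~\ref{E:mainF} and \ref{E:mainP}. The last expression in Eq.~\ref{E:mainP} equals one for $\tau_s\tau_i\le0$, in agreement with Ref.~\cite{uren05}, so it gives the optimal purity for all $\tau_s\neq\tau_i$.

\subsection{Purity at finite gain}

Two bounds control the purity when $M$ is not small. The first follows from Eq.~\ref{E:F}. We always have $P\le F\le1-q$. We also have $P\le F^2+(1-F)^2$, which increases with $F$ for $F\ge1/2$. Hence, at any gain,
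\begin{equation}
P\le1-2q+2q^2=P_*+\frac{2q^3}{1+q},\qquad q\le\frac12 . \label{E:Pany}
\end{equation}
For small $q$, the optimal purity over all gains is therefore known to within $2q^3$.

The second bound holds for every $q$. With $s=(1-q)M<1$,
\begin{equation}
P\le\frac{P_*}{(1-s)^4}. \label{E:Pfinite}
\end{equation}
To prove it, note that $\lambda_n/m_n$ does not decrease with $n$. The differences $\lambda_n-m_n/M$ sum to zero, and so change sign at most once, from negative to positive. Multiplying them by the nonincreasing sequence $\lambda_n+m_n/M$ and summing, we find
\begin{equation}
P\le\frac{1}{M^2}\sum_nm_n^2\le\frac{1}{M^2}\sum_n\sinh^4r_n . \label{E:Pm}
\end{equation}
The last sum is $\mathrm{Tr}(V^\dag V)^2$, where $V$ takes the input signal to the output idler. Let $K$ be the operator with kernel $|f(x,y)|$. Insert the Dyson series of $U(y)$ in Eq.~\ref{E:b}, take moduli, and drop the ordering constraints. This bounds the kernel of $V$ pointwise by that of
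\begin{equation}
\tilde V=\sum_{j\ge0}K^T(KK^T)^j .
\end{equation}
Since $\mathrm{Tr}(V^\dag V)^2$ is an integral of a product of four kernel values, it is at most $\mathrm{Tr}(\tilde V^\dag\tilde V)^2$. Equation~\ref{E:moments} applies to $K$, so its singular values obey $\sum\sigma_n^4\le P_*M^2$ and, letting $k\to\infty$, $\sigma_0^2\le s$. Those of $\tilde V$ are $\sigma_n/(1-\sigma_n^2)$, and Eq.~\ref{E:Pfinite} follows.

Because $M$ is at most the mean number of pairs per pulse, Eq.~\ref{E:Pfinite} shows that the low gain limit is approached uniformly over all designs.

\subsection{Effect of higher order dispersion}\label{sec:disp}

At low gain the argument extends to the full dispersion relations. Let $x$ and $y$ now denote the signal and idler frequencies, restricted to a rectangular band. Up to phases, the joint spectral amplitude is $f=\alpha(x+y)\,\phi(\Delta k(x,y))$, with arbitrary square integrable pump and phasematching functions $\alpha$ and $\phi$. The partial derivatives of $\Delta k=k_s+k_i-k_p$ are the frequency dependent walkoffs $\kappa_s$ and $\kappa_i$. Suppose that throughout the band
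\begin{equation}
|\kappa_s|\le\kappa_-<\kappa_+\le|\kappa_i|,\qquad|\kappa_i-\kappa_s|\le\kappa_d .
\end{equation}
Let $\zeta$ be the fraction of $\iint|\alpha(\nu)|^2|\phi(\Delta k)|^2d\nu\,d\Delta k$ that corresponds to frequencies in the band. The pairs in the band then satisfy
\begin{equation}
P\le\frac{\kappa_d^2}{\zeta^2(\kappa_+^2-\kappa_-^2)}. \label{E:Pdisp}
\end{equation}

Indeed, take $\alpha$ and $\phi$ of unit norm. Changing variables to $(x+y,\Delta k)$ gives $\|f\|^2\ge\zeta/\kappa_d$. Form $W$ and $W'$ for $k=2$ from $|\alpha|^2$ and $|\phi|^2$. The variables $x_j+y_j$ and $\Delta k(x_{j+1},y_j)$ have a Jacobian of modulus at least $\kappa_+^2-\kappa_-^2$. They also determine the loop uniquely. If two loops share them, their coordinate differences obey $|\delta y_j|=|\delta x_j|$ and, by the mean value theorem, $\kappa_+|\delta y_j|\le\kappa_-|\delta x_{j+1}|$, so that all differences vanish. Hence $\int W=\int W'\le1/(\kappa_+^2-\kappa_-^2)$, which gives Eq.~\ref{E:Pdisp}. For constant walkoffs and $\zeta=1$ we recover Eq.~\ref{E:P}.

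In summary, pump shaping and poling cannot substitute for group velocity matching. A crystal in which one photon walks off twice as fast as the other, in the same direction, yields $F\le1/2$ at any gain and $P\le1/3$ at low gain. By Eq.~\ref{E:Pany}, a purity of $0.99$ at any gain requires $q<0.0051$.

\section{Crystal sequences with birefringent spacers}

We now ask when spacers can overcome these limits. We write $\tilde\kappa_s$ and $\tilde\kappa_i$ for the walkoffs in a spacer, and recall the assumption $\tilde\kappa_i\ge\tilde\kappa_s$. The number, thicknesses and materials of the layers are arbitrary.

The sum rule was derived for any such sequence. The proof of Eq.~\ref{E:gain} used only that $\kappa_i\ge0$ everywhere, and that $\kappa_i>0$ where $g\neq0$. Consequently, if every spacer has $\tilde\kappa_i\ge0$, then at any gain
\begin{equation}
F\le1-\bar q,\qquad\bar q=\frac1M\int\frac{q(z)\,|g|^2}{\kappa_i-\kappa_s}\,dz . \label{E:Fseq}
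\end{equation}
The integral runs over the crystals, so $\bar q$ is the average of their walkoff ratios, weighted by their first order pair probabilities. The properties of the spacers do not appear. For identical crystal materials $\bar q=q$, and the sequence has the same optimal fidelity as a single crystal.

If every spacer has $|\tilde\kappa_s|\le\tilde\kappa_i$, the low gain purity is limited in the same way:
\begin{equation}
P\le\frac{1-q_0}{1+q_0}, \label{E:Pseq}
\end{equation}
where $q_0$ is the smallest ratio among the crystals. To see this, write $|f|^2=Mw_1(x+y)|\beta(t(x,y))|^2$, with $w_1$ a probability density. The splitting of Sec.~\ref{sec:pur} gives $P\le\int W$, where
\begin{equation}
W=\prod_{j=1,2}w_1(x_j+y_j)\,|\beta(t_j)|^2,\qquad t_j=t(x_{j+1},y_j),
\end{equation}
and all four points of the loop lie inside crystals. In a crystal of ratio $q_j$ we have $dt=(dx+q_j\,dy)/(1-q_j)$. The variables $x_j+y_j$ and $t_j$ therefore have the Jacobian
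\begin{equation}
\frac{1-q_1q_2}{(1-q_1)(1-q_2)}\ge\frac{1+q_0}{1-q_0}.
\end{equation}
Again they determine the loop. If two loops share $t_j$, then $\delta x_{j+1}=-\int\kappa_s\,dz$ and $\delta y_j=\int\kappa_i\,dz$, taken between two positions inside crystals. Thus $|\delta x_{j+1}|<|\delta y_j|$ unless both vanish. Since also $|\delta y_j|=|\delta x_j|$, all differences vanish, and Eq.~\ref{E:Pseq} follows.

We next show that the condition $\tilde\kappa_i\ge0$ for Eq.~\ref{E:Fseq} is exactly the right one. Consider, at low gain, the periodic arrangement of Ref.~\cite{uren05}, with crystals of thickness $\ell$ and spacers of thickness $h$. Define the walkoffs per period and a fill factor,
\begin{equation}
T_\mu=\kappa_\mu\ell+\tilde\kappa_\mu h,\qquad D=\frac{(\kappa_i-\kappa_s)\ell}{T_i-T_s}\le1 .
\end{equation}
Fix a Gaussian pump and a truncated Gaussian $G(\xi)$. Scale both thicknesses by $\epsilon$, with enough periods to cover the support of $G$, and choose $g$ so that
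\begin{equation}
f_\epsilon=\chi_\epsilon(x+y)\,G(x+y)\,\beta(t_\epsilon).
\end{equation}
Here $\chi_\epsilon$ is one in the crystals and zero in the gaps left by the spacers. It is periodic, with mean $D$ and a period proportional to $\epsilon$. The pump time $t_\epsilon$ differs by $O(\epsilon)$ from $\bar t=(T_ix+T_sy)/(T_i-T_s)$.

The function $\bar f=G\beta(\bar t)$ is the amplitude for a uniform crystal with walkoffs $T_s$ and $T_i$. As $\epsilon\to0$, we have $\|f_\epsilon-\chi_\epsilon\bar f\|\to0$. Averaging the rapid oscillations of $\chi_\epsilon$ then gives, for any fixed square integrable $\psi$,
\begin{equation}
\|f_\epsilon\|^2\to D\|\bar f\|^2,\qquad\langle\psi|f_\epsilon\rangle\to D\langle\psi|\bar f\rangle. \label{E:avg}
\end{equation}
Taking $\psi$ to be the leading Schmidt pair of $\bar f$ yields $\liminf F\ge D\bar F$, where $\bar F$ is the fidelity for $\bar f$. If $T_s>0$, Sec.~\ref{sec:opt} lets us bring $\bar F$ arbitrarily close to $1-T_s/T_i$, so that
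\begin{equation}
\sup F\ge\frac{(\kappa_i-\kappa_s)\ell}{T_i}=\frac{1-q}{1+\tilde\kappa_ih/(\kappa_i\ell)}. \label{E:conv}
\end{equation}
For sufficiently small $h>0$ we have $T_s>0$, and Eq.~\ref{E:conv} exceeds $1-q$ whenever $\tilde\kappa_i<0$.

Thus \textit{a spacer material with $\tilde\kappa_i\ge\tilde\kappa_s$ can raise the unfiltered fidelity above $1-q$ if and only if $\tilde\kappa_i<0$.} It must reverse the walkoff of the photon that moves away from the pump faster. For such a material, increasing $h$ until $T_s\to0$ gives
\begin{equation}
\sup F\ge\frac{1-q}{1-q\,\tilde\kappa_i/\tilde\kappa_s}. \label{E:conv2}
\end{equation}
This reaches one if the spacer gives the signal and idler equal group velocities.

The generalized matching condition of Ref.~\cite{uren05}, $T_s+T_i=0$, does not distinguish between these cases. It makes the central ridge of the joint spectrum factorable, and that work proposes to remove the other ridges by weak filtering. Setting $\psi=\bar f$ in Eq.~\ref{E:avg} shows that, for thin layers, the central ridge holds only a fraction $D$ of the pairs. Within first order dispersion, thinner layers move the other ridges away without reducing their total weight.

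As an example, take a crystal with $(\kappa_s,\kappa_i)=(1,2)$ in some unit, and $h=\ell$. A spacer with $(\tilde\kappa_s,\tilde\kappa_i)=(-3,0)$ satisfies $T_s+T_i=0$. Yet Eq.~\ref{E:Fseq} gives $F\le1/2$ for any number of layers, any pump, any poling and any gain, and a filter that purifies the photon must discard at least half of the pairs. A spacer with $(\tilde\kappa_s,\tilde\kappa_i)=(-3/2,-3/2)$ satisfies the same matching condition. It has $D=1$ and $T_sT_i<0$, so that $\bar F$ can approach one \cite{uren05}, and $F$ then approaches one with no filter.

\section{Conclusions}

We have replaced the Gaussian criterion for pure conditional preparation by exact limits that hold for all pump pulses and nonlinearity profiles. When both photons walk off to the same side of the pump, the optimal fidelity over all gains is $1-q$. The optimal low gain purity is $(1-q)/(1+q)$, and only Gaussians with matched widths and chirps attain it. The fidelity limit persists in crystal sequences unless a spacer reverses the pump--idler or the signal--idler walkoff. Spacers that reverse the first and leave the second unchanged remove the need for filtering.

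Two questions remain open. We have not shown that the constant $(1-q)/(1+q)$ itself bounds the purity at finite gain, where we have only Eqs.~\ref{E:Pany} and \ref{E:Pfinite} and $P\le1-q$. Nor have we shown that Eq.~\ref{E:conv2} is optimal for unequal spacer group velocities. Cavities, backward waves and pumps in several modes lie outside the model considered here.

\end{document}
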